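\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\varepsilon}

\title{When Can First Order Logic Refute a Random Formula?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order sentence refutes a random $k$-CNF if it is true for it with high probability and is false for every satisfiable $k$-CNF. Atserias proved that a random $3$-CNF with $n$ variables and about $n^\beta$ clauses can be refuted when $\beta>2$, and cannot be refuted when $\beta<2$ is irrational.

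We show that the irrationality assumption cannot be dropped. For every $k\ge3$, a refuting sentence exists for each rational $\beta$ with $k/2<\beta\le k-1$, while there is none for $\beta<k/2$. So at rational exponents first order logic, without order or counting, reaches the same frontier $k/2$ as the known polynomial time algorithms. The reason is that such a random formula carries a definable model of arithmetic in which all its variables have distinct numbers. For $3$-CNFs this decides every exponent other than $\beta=3/2$.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about what first order sentences can say about Boolean formulas. Fix $k\ge3$ and a finite set $V$ of Boolean variables. We call them \emph{vertices}, to keep them apart from the variables of logic. A \emph{clause} is a disjunction of $k$ literals on $k$ distinct vertices, and a \emph{$k$-CNF} $F$ is a set of clauses. A sentence about $F$ is built from
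\begin{itemize}
\item variables ranging over $V$, with the quantifiers $\forall$ and $\exists$;
\item equality and the relations $R_0,\dots,R_k$, where $R_i(x_1,\dots,x_k)$ means that $\neg x_1\vee\dots\vee\neg x_i\vee x_{i+1}\vee\dots\vee x_k$ is a clause of $F$;
\item Boolean connectives.
\end{itemize}
The language has neither an order on $V$ nor any means of counting. Call a sentence \emph{sound} if every $k$-CNF for which it is true is unsatisfiable.

The random $k$-CNF $F\in\CF_k(n,p)$ has $n$ vertices and contains each of the $2^k\binom nk$ possible clauses independently with probability $p$. Throughout,
\[
p=c\,n^{-\alpha},\qquad \alpha=k-\beta,
\]
where $c>0$ and $0<\beta<k$ are constants. The expected number of clauses is then $\Theta(n^\beta)$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. A sentence \emph{refutes} $\CF_k(n,p)$ if it is sound and whp true for $F\in\CF_k(n,p)$.

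For $\beta>1$ the random formula is whp unsatisfiable, but it seems hard to certify this; see Feige~\cite{feige}. Polynomial time algorithms are known for $\beta>k/2$. They are due to Friedman, Goerdt and Krivelevich~\cite{fgk} for $k=3$; see Coja-Oghlan, Goerdt and Lanka~\cite{cgl} and Allen, O'Donnell and Witmer~\cite{aow} for stronger and more general versions. None is known for $1<\beta<k/2$.

Atserias~\cite{atserias04} proposed to measure the difficulty of refutation by the logic needed to state the certificate, and proved a lower bound for Datalog. In~\cite{atserias05} he turned to first order logic and obtained the following for $k=3$ and $p=n^{\beta-3}$.
\begin{equation}\label{ats}
\parbox{0.8\textwidth}{\sl A refuting sentence exists if $\beta>2$. It does not exist if $\beta<2$ is irrational.}
\end{equation}
Larrauri~\cite{larrauri} later proved non-existence for $\beta=1$ and all $k$. As far as we know, no rational exponent $1<\beta\le2$ has been decided for $k=3$.

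Irrationality enters~\eqref{ats} through the zero-one law of Shelah and Spencer~\cite{ss}, and it is tempting to regard it as a by-product of the method. After all, a rational $\beta<2$ lies below irrational exponents at which refutation is impossible, and having fewer clauses should not help. It turns out that it does help.

Our main result, proved in Section~\ref{rational}, is that $\CF_k(n,p)$ has a refuting sentence for every rational $\beta$ with $k/2<\beta\le k-1$. The sentence even certifies that no assignment satisfies more than a $1-2^{-k}+\e$ fraction of the clauses. In Section~\ref{sparse} we show that the exponent $k/2$ cannot be lowered. Together with~\eqref{ats}, this gives for $k=3$ and $\beta\ne3/2$:
\[
\mbox{\sl refutation is possible}\iff \beta>2,\ \mbox{\sl or }\beta\mbox{\sl\ is rational and }\beta>3/2.
\]

The key idea comes from Kim, Pikhurko, Spencer and Verbitsky~\cite{kpsv}, who built on the arithmetization in~\cite{ss} and~\cite[Chapter~8]{spencer}. They showed that the random graph with edge probability $n^{-1/4}$ can be defined with quantifier depth $O(\log^*n)$. To this end they find a tiny definable set that is \emph{universal}, in that the other vertices induce all possible relations on it, and a second set that is \emph{splitting}, in that different vertices induce different relations on it. Their sentence depends on the graph. We need one sentence, sound on all inputs, and we need it at every rational exponent in our range. We obtain a single set of size $\Theta(\sqrt{\ln n})$ with both properties. The binary relations on it serve as numbers, and each vertex gets a number of its own. Using an almost surely definable order to run an algorithm is also the theme of Hella, Kolaitis and Luosto~\cite{hkl}, who work with stronger logics and dense random structures.

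Even with arithmetic, first order logic can count only approximately, whereas the spectral algorithms rest on cancellation. We show in Section~\ref{counting} that approximate counts are enough. This part needs no assumption of rationality, and gives refutation by uniform constant depth circuits for every $\beta>k/2$.

We have not been able to decide the boundary exponent $\beta=k/2$; see Section~\ref{open}.

\section{Built-in Arithmetic}\label{arith}

Let $[N]=\{0,\dots,N-1\}$, and let $\BIT(x,y)$ mean that the binary digit of $x$ in position $y$ is $1$. A \emph{numbering} of a $k$-CNF $F$ is an injection $\iota:V\to[N]$, for any $N$. It gives a structure with universe $[N]$ whose relations are $<$, $\BIT$ and the images of $R_0,\dots,R_k$. First order formulas in this larger vocabulary will be called \emph{arithmetic}. They express precisely the properties in uniform $\mathrm{AC}^0$~\cite{bis}.

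We use three known facts about the structures $([N],<,\BIT)$.
\begin{itemize}
\item[(A1)] Addition and multiplication are definable. If $d$-tuples are read in base $N$ as elements of $[N^d]$, then order, addition, multiplication and $\BIT$ on $[N^d]$ are definable too~\cite{immerman,schweikardt}.
\item[(A2)] For each $d$ there is a formula, with an extra unary predicate $X$, which expresses ``$|X|=t$ and $t\le(\log_2N)^d$''~\cite{dlm}.
\item[(A3)] There is a sentence, with an extra unary predicate $X$, which for all large $N$ is true if $|X|\ge2N/3$ and false if $|X|\le N/3$ (Ajtai~\cite{ajtai}; see also Viola~\cite{viola}).
\end{itemize}
By (A1), the last two facts also apply to definable subsets of initial segments of $[N^d]$. We need approximate counting with a small relative error. It follows by standard hashing, as in Stockmeyer~\cite{stockmeyer}, and we include the argument. Put $h=\lfloor\log_2N\rfloor$.

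\begin{lemma}\label{count}
For every arithmetic formula defining a set $X\subseteq[N]^d$ there are arithmetic formulas which, whenever $N$ exceeds a suitable constant, define integers $\lo(X)$ and $\up(X)$ such that
\[
\lo(X)\le|X|\le\up(X),\qquad \up(X)-\lo(X)\le|X|/h.
\]
\end{lemma}

\begin{proof}
View $X$ as a subset of $[P]$, where $P=N^d$. Let $K=h^3$, and let $q$ be the least prime above $P^2$. If $|X|\le K$, we find $|X|$ exactly by (A2). So let $|X|>K$.

For $K<t\le P$ and $(y,z)\in[q]^2$, let $Y$ be the number of $x\in X$ with $(yx+z\bmod q)<\lfloor Kq/t\rfloor$. Call $(y,z)$ \emph{fitting} if $|Y-K|\le h^2/2$. This is definable by (A2). For a uniformly random pair $(y,z)$, the variable $Y$ is a sum of pairwise independent indicators. Its mean $\mu$ is within $1$ of $K|X|/t$, and its variance is at most $\mu$.

If $t=|X|$, Chebyshev's inequality shows that a $1-O(1/h)$ fraction of the pairs are fitting. If $\bigl||X|-t\bigr|>t/h$, then $|\mu-K|\ge h^2-1$, and the fraction is at most
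\[
\frac{K+|\mu-K|}{(|\mu-K|-h^2/2)^2}=O(1/h).
\]
Thus (A3), applied to the set of fitting pairs, accepts $t=|X|$ and accepts only those $t$ with $\bigl||X|-t\bigr|\le t/h$. Take the least accepted $t$, and put $\lo(X)=t$ and $\up(X)=\lfloor t+t/h\rfloor$.
\end{proof}

\section{Refutation by Approximate Counting}\label{counting}

For a non-empty $k$-CNF $F$, let $\val(F)$ be the largest fraction of its clauses that one assignment can satisfy.

\begin{theorem}\label{ac0}
Let $k/2<\beta<k$ and $\e>0$. There is an arithmetic sentence $\psi$ with the following properties.
\begin{enumerate}
\item If some numbering of a $k$-CNF $F$ satisfies $\psi$, then $F$ is non-empty and $\val(F)\le1-2^{-k}+\e$.
\item Whp every numbering of $F\in\CF_k(n,p)$ satisfies $\psi$.
\end{enumerate}
\end{theorem}

The reduction to a matrix norm below is the usual one~\cite{fgk,cgl,aow}. The norm is bounded by a trace, which is the difference between the numbers of positive and negative closed walks. We take walks of a large constant length. The total number of walks is then small enough for the error in Lemma~\ref{count} to be harmless.

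\subsection{The Certificate}

Let $g=\lfloor k/2\rfloor$. An \emph{ordered clause} of $F$ is a sequence $C$ of $k$ literals whose disjunction is in $F$. Let $v_i(C)$ and $s_i(C)\in\{\pm1\}$ be the vertex and the sign of its $i$-th literal. An assignment is a map $\xi:V\to\{\pm1\}$, and the literal is true when $s_i(C)\xi(v_i(C))=1$. The \emph{head} of $C$ is $(v_1,\dots,v_g)$ and its \emph{tail} is $(v_{g+1},\dots,v_{2g})$. Its \emph{pivot} is $v_k$ for odd $k$, and is empty for even $k$. Let $\CC$ be the set of ordered clauses, and let $\CV$ be the set of vertices occurring in them.

Consider the pairs $(C,C')\in\CC^2$ with equal pivots. Such a pair is a \emph{wedge} if $C$ and $C'$ have no other common vertex. Let $\CD$ consist of the remaining pairs with equal pivots. The head of a wedge is the concatenation of the heads of $C$ and $C'$, and likewise for the tail.

Fix an integer $\ell\ge1$. A \emph{necklace} is a sequence $(W_1,\dots,W_{2\ell})$ of wedges in which $W_i$ and $W_{i+1}$ have the same tail for odd $i$ and the same head for even $i$, where $W_{2\ell+1}=W_1$. Let $\CN$ be the set of necklaces.

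For a non-empty $S\subseteq\{1,\dots,k\}$ put $\sigma_S(C)=\prod_{i\in S}s_i(C)$. The \emph{$S$-sign} of a wedge or a necklace is the product of $\sigma_S$ over its $2$ or $4\ell$ ordered clauses. Split $\CN$ into $\CN_S^+$ and $\CN_S^-$ according to the $S$-sign, and let $\tau_S=|\CN_S^+|-|\CN_S^-|$.

\begin{lemma}\label{cert}
We always have $\tau_S\ge0$. If $\CC\ne\emptyset$ and, for all non-empty $S$,
\begin{equation}\label{ineq}
|\CV|^{k-2g}\,|\CD|\le\frac{\e^2|\CC|^2}2,\qquad
|\CV|^{2\ell k}\,\tau_S\le\left(\frac{\e^2|\CC|^2}2\right)^{2\ell},
\end{equation}
then $\val(F)\le1-2^{-k}+\e$.
\end{lemma}

\begin{proof}
Let $Q_S$ be the matrix, with rows and columns indexed by $\CV^{2g}$, whose entry is the sum of the $S$-signs of all wedges with the given head and tail. Then $\tau_S$ is the trace of $(Q_SQ_S^{\mathsf T})^\ell$. So $\tau_S\ge\|Q_S\|^{2\ell}\ge0$, where $\|\cdot\|$ is the operator norm.

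Fix an assignment $\xi$, and let $B_S=\sum_{C\in\CC}\sigma_S(C)\prod_{i\in S}\xi(v_i(C))$. Group the terms by their pivots and apply the Cauchy--Schwarz inequality. This bounds $B_S^2$ by $|\CV|^{k-2g}$ times a sum over the pairs $(C,C')$ with equal pivots. The pairs in $\CD$ contribute at most $|\CD|$ to this sum. The wedges contribute $y^{\mathsf T}Q_Sy'$ for some $\pm1$-vectors $y,y'$ indexed by $\CV^{2g}$. Hence
\[
B_S^2\le|\CV|^{k-2g}|\CD|+|\CV|^k\,\|Q_S\|\le\e^2|\CC|^2.
\]
The number of ordered clauses falsified by $\xi$ is
\[
2^{-k}\sum_{C\in\CC}\prod_{i=1}^k\bigl(1-s_i(C)\xi(v_i(C))\bigr)
=2^{-k}\Bigl(|\CC|+\sum_{S\ne\emptyset}(-1)^{|S|}B_S\Bigr)\ge(2^{-k}-\e)|\CC|.
\]
As every clause is counted $k!$ times in $\CC$, the lemma follows.
\end{proof}

\subsection{The Random Formula Has a Certificate}

Put $\kappa=\beta-k/2>0$, so that $\alpha=k/2-\kappa$. Choose $\ell$ with $(\ell-1)\kappa\ge k$.

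\begin{lemma}\label{walks}
Whp $F\in\CF_k(n,p)$ satisfies $|\CC|=\Theta(n^\beta)$ and, for all non-empty $S$,
\[
n^{k-2g}|\CD|\le n^{2\beta-1/4},\qquad |\CN|\le n^{4\ell\kappa}\sqrt{\ln n},\qquad \tau_S\le n^{4\ell\kappa-\kappa/2}.
\]
\end{lemma}

\begin{proof}
The number of clauses is binomial, which gives the first claim. A pair in $\CD$ comes either from a single clause or from two clauses on at most $k+2g-1$ vertices. Since $\beta>3/2$,
\[
n^{k-2g}\,\E|\CD|=O(n^{\beta+1}+n^{2\beta-1})=O(n^{2\beta-1/2}).
\]

By a \emph{potential} necklace we mean a necklace of the $k$-CNF that has all possible clauses. Suppose that it involves $w$ distinct vertices and $f$ distinct unordered clauses. Then it appears in $F$ with probability $p^f$. So the expected number of necklaces with given $w$ and $f$ is $O(n^{w-\alpha f})$.

Go round the necklace, starting from the $2g$ vertices of a head or tail shared by two consecutive wedges. When we enter a wedge, its head or its tail has been seen already. If both its clauses are new, the wedge brings at most $k$ new vertices. If exactly one is new, the pivot has been seen too, and the wedge brings at most $g\le k/2$. If neither is new, it brings none. Thus $w\le2g+kf/2$. There are two cases.

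\emph{Case 1: some wedge consists of two clauses that occur nowhere else in the necklace.} Choose the starting point so that this wedge comes last. Then both its head and its tail have been seen, and it brings at most $k-2g$ new vertices. So $w\le kf/2$, that is, $w-\alpha f\le\kappa f$.

\em\emph{}\em\emph{Case 2: every wedge contains a clause that occurs again.} Then at least $2\ell$ of the $4\ell$ places are taken by repeated clauses, so $f\le3\ell$. Therefore $w-\alpha f\le k+3\ell\kappa\le(4\ell-1)\kappa$.

It follows that $\E|\CN|=O(n^{4\ell\kappa})$, and that the expected number of necklaces with $f<4\ell$ is $O(n^{(4\ell-1)\kappa})$.

Fix $i\in S$. Negating the $i$-th literal in the first ordered clause of $W_1$ is an involution on potential necklaces which reverses the $S$-sign. So the $S$-signs of all potential necklaces add up to $0$, and
\[
\E\,\tau_S=\sum\mathrm{sign}\cdot(p^f-p^{4\ell})=O(n^{(4\ell-1)\kappa}),
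\]
the sum being over potential necklaces. Since $|\CD|$, $|\CN|$ and $\tau_S$ are non-negative, Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ac0}]
We may assume that $\e$ is rational. In any numbering, $\CV$, $\CC$, $\CD$ and $\CN_S^\pm$ are definable sets of tuples, with signs coded by $0$ and $1$. The sentence $\psi$ says that $N$ is large enough for Lemma~\ref{count}, that $\CC\ne\emptyset$, and that~\eqref{ineq} holds after the replacements
\[
|\CV|\to\up(\CV),\quad |\CD|\to\up(\CD),\quad |\CC|\to\lo(\CC),\quad \tau_S\to\up(\CN_S^+)-\lo(\CN_S^-).
\]
This is expressible by (A1). The replacements can only make~\eqref{ineq} harder to satisfy, so Part~1 follows from Lemma~\ref{cert}.

Now let $F$ be as in Lemma~\ref{walks}. Every numbering has $N\ge n$. Hence
\[
\up(\CN_S^+)-\lo(\CN_S^-)\le\tau_S+|\CN|/h=o(n^{4\ell\kappa}).
\]
After the replacements, the left-hand sides in~\eqref{ineq} are $o(n^{2\beta})$ and $o(n^{2\ell k+4\ell\kappa})=o(n^{4\ell\beta})$. The right-hand sides are $\Theta(n^{2\beta})$ and $\Theta(n^{4\ell\beta})$. This proves Part~2.
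\end{proof}

\section{Rational Exponents}\label{rational}

We return to the plain language of Section~\ref{intro} and state our main result.

\begin{theorem}\label{main}
Let $k\ge3$, let $\beta$ be rational with $k/2<\beta\le k-1$, and let $c,\e>0$. There is a first order sentence $\Phi$ such that
\begin{enumerate}
\item every $k$-CNF $F$ satisfying $\Phi$ is non-empty and has $\val(F)\le1-2^{-k}+\e$;
\item whp $F\in\CF_k(n,cn^{\beta-k})$ satisfies $\Phi$.
\end{enumerate}
In particular, for $\e<2^{-k}$ the sentence $\Phi$ refutes $\CF_k(n,cn^{\beta-k})$.
\end{theorem}

We first isolate a deterministic property that makes arithmetic available and can itself be checked by a sentence. We then verify it for the random formula.

\subsection{Modeling Arithmetic on a Formula}

Suppose that we are given an integer $L$ and two first order formulas with a common tuple $\pi$ of parameters. In any $k$-CNF and for any value of $\pi$, the first defines a set $A\subseteq V$. The second defines, for each vertex $v$, a relation $\Lambda(v)\subseteq A^2$, the \emph{label} of $v$. For a tuple of vertices $s=(u_1,v_1,\dots,u_L,v_L)$ let
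\[
T[s]=\bigl\{(x,y)\in A^2 : (x,x)\in\Lambda(u_i)\mbox{ and }(x,y)\in\Lambda(v_i)\mbox{ for some }i\le L\bigr\}.
\]
Adapting the terminology of~\cite{kpsv}, we call $\pi$ \emph{good} if $A$ is non-empty and is
\begin{itemize}
\item \emph{universal}: every subset of $A^2$ equals $T[s]$ for some $s$;
\item \emph{splitting}: distinct vertices have distinct labels.
\end{itemize}

\begin{lemma}\label{transfer}
For every arithmetic sentence $\psi$ there is a first order sentence $\psi^*$ such that the following holds for every $k$-CNF $F$.
\begin{enumerate}
\item If $F$ satisfies $\psi^*$, then some numbering of $F$ satisfies $\psi$.
\item If $F$ has a good tuple and all numberings of $F$ satisfy $\psi$, then $F$ satisfies $\psi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Goodness is a first order property of $\pi$. This is clear for splitting. Since $A$ is finite, universality is equivalent to the statement that some $T[s]$ is empty and that for all $s$ and all $x,y\in A$ there is $s'$ with $T[s']=T[s]\cup\{(x,y)\}$.

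Let $\pi$ be good and let $m=|A|$. We can say that $T[s_1]$ is a linear order on $A$, which identifies $A$ with $[m]$. We can then say that $T[s_2]$ is the relation $\BIT$ on $[m]$: its row indexed by $0$ is empty, and each further row arises from the preceding one by adding $1$ in binary. Such $s_1$ and $s_2$ exist by universality. By (A1), order and $\BIT$ are now definable on $A^2$, identified with $[m^2]$.

Let $N=2^{m^2}$, and identify a set $T\subseteq A^2$ with the number $\sum_{i\in T}2^i\in[N]$. The tuples $s$ then represent all elements of $[N]$. Equality of the represented numbers is definable, and so is their order, by looking at the largest position in which they differ. Also, $\BIT(T,T')$ holds if and only if there is $i\in T$ with $T'=\{i'\in[m^2]:\BIT(i,i')\}$.

Because $A$ is splitting, $v\mapsto\Lambda(v)$ is a numbering of $F$. The image of $R_i$ consists of those $(T_1,\dots,T_k)$ that are the labels of some $v_1,\dots,v_k$ with $R_i(v_1,\dots,v_k)$, so it is definable as well. Replacing each quantifier over $[N]$ by quantifiers over a tuple $s$, we translate $\psi$ into a first order formula with parameters $\pi,s_1,s_2$. Let $\psi^*$ say that there are a good $\pi$ and tuples $s_1,s_2$ as above for which this translation holds.
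\end{proof}

\subsection{A Balanced Cycle}

In this subsection and the next we assume only that $\beta$ is rational and $1<\beta\le k-1$. Thus $1\le\alpha<k-1$. The labels will record whether $F$ contains a clause from a certain definable family. For this to have probability bounded away from $0$ and $1$, the family should have size $\Theta(1/p)$. Producing such families is the only place where rationality is used.

Choose an integer $b$ such that $a=\alpha b$ is an integer and $(1-\{\alpha\})b\ge4$, where $\{\alpha\}$ is the fractional part. Consider the hypergraph on $\mathbb Z_a$ with the edges
\[
e_i=\bigl\{\lfloor\alpha i\rfloor,\lfloor\alpha i\rfloor+1,\dots,\lfloor\alpha(i+1)\rfloor\bigr\}\pmod a,\qquad 0\le i<b.
\]
(Spreading edges evenly round a cycle is a familiar way to get balanced graphs; compare Ruci\'nski and Vince~\cite{rv}.) Let $j=\lfloor\alpha\rfloor+1$, so that $2\le j\le k-1$. Every edge has size $j$ or $j+1$. Exactly $(1-\{\alpha\})b\ge4$ of them have size $j$, including $e_0$. Fix $i_0\ne0$ with $|e_{i_0}|=j$.

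\begin{lemma}\label{balanced}
Any $t$ of the edges, where $0<t<b$, cover at least $\alpha t+1/b$ points.
\end{lemma}

\begin{proof}
Split the chosen edges into maximal runs of cyclically consecutive ones. Different runs cover disjoint sets, because every omitted edge has two different ends. A run $e_i,\dots,e_{i'-1}$ covers $\lfloor\alpha i'\rfloor-\lfloor\alpha i\rfloor+1>\alpha(i'-i)$ points. The difference between the two sides is a multiple of $1/b$.
\end{proof}

Next we turn edges into clauses. Fix a set $Z=\{z_1,\dots,z_{k-3}\}$ of vertices, which is empty if $k=3$. For $U\subseteq V\setminus Z$ with $2\le|U|\le k-1$ and a vertex $r\notin U\cup Z$, let
\[
K(U,r)=\Bigl(\bigvee_{u\in U}u\Bigr)\vee\neg r\vee\neg z_1\vee\dots\vee\neg z_{k-|U|-1}.
\]
We call $r$ the \emph{root} of this clause. The clause determines both $U$ and $r$. For $|U|=k$ let $K(U,r)=\bigvee_{u\in U}u$, a clause without a root.

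Let $\overline K(U,r)$ be $K(U,r)$ with all literals negated. No $\overline K$-clause is a $K$-clause. Indeed, a $K$-clause has at least two positive literals and none of them is in $Z$, while a $\overline K$-clause with two positive literals has $z_1$ among them. So the two kinds of clauses appear in $F$ independently.

Let $A\subseteq V\setminus Z$ and $x,y\in A$, possibly with $x=y$. An \emph{$(x,y)$-copy} is an injection $\phi:\mathbb Z_a\to V\setminus(A\cup Z)$ such that $F$ contains the $b-1$ distinct clauses
\[
K(\phi(e_{i_0}),y)\qquad\mbox{and}\qquad K(\phi(e_i),x)\quad\mbox{for }i\notin\{0,i_0\}.
\]
No condition is imposed on the $j$-set $\phi(e_0)$, which we call the \emph{tip} of the copy. The set of these $b-1$ clauses determines $(x,y)$: at least two of them have root $x$, and if $y\ne x$, then exactly one has root $y$.

Let $E_{xy}$ be the family of those $j$-sets which are tips of $(x,y)$-copies, but are not tips of $(x',y')$-copies for any other $(x',y')\in A^2$. These families are pairwise disjoint. They are first order definable from $A$, $x$, $y$ and the $z_i$, and they depend only on the $K$-clauses that have no root or have their root in $A$.

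\begin{lemma}\label{tips}
Let $A\subseteq V\setminus Z$ be a fixed set with $|A|\le\ln n$. Then whp, for all $x,y\in A$,
\begin{equation}\label{size}
\frac{c^b}{2\,a!}\le p\,|E_{xy}|\le2c^b,
\end{equation}
and every vertex lies in at most $n^{\alpha-1/(3b)}$ members of $E_{xy}$.
\end{lemma}

\begin{proof}
The expected number of $(x,y)$-copies is $(1+o(1))n^ap^{b-1}=(1+o(1))c^b/p$, which is $\Theta(n^\alpha)$.

Fix two pairs $(x,y)$ and $(x',y')$, possibly equal. We count pairs consisting of an $(x,y)$-copy $\phi$ and an $(x',y')$-copy $\phi'$. Let $W\subseteq\mathbb Z_a$ be the set of points that $\phi'$ sends into the range of $\phi$. Let $J\subseteq\{1,\dots,b-1\}$ be the set of indices of those clauses of $\phi'$ which are also clauses of $\phi$. Then $e_i\subseteq W$ for all $i\in J$. For given $W$ and $J$, the expected number of pairs is
\begin{equation}\label{pairs}
O\bigl(n^{2a-|W|}\,p^{2(b-1)-|J|}\bigr)=O\bigl(n^{2\alpha-(|W|-\alpha|J|)}\bigr).
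\end{equation}

Suppose first that the ranges intersect. Then $|W|-\alpha|J|\ge1/b$; this is trivial for $J=\emptyset$ and is Lemma~\ref{balanced} otherwise. So the expected number of intersecting pairs is $O(n^{2\alpha-1/b})$. Injections with disjoint ranges involve disjoint sets of clauses. Hence the same bound holds for the variance of the number of $(x,y)$-copies. There are at most $\ln^2n$ pairs $(x,y)$. By the inequalities of Chebyshev and Markov, whp each of them has $(1+o(1))c^b/p$ copies, and at most $n^{2\alpha-2/(3b)}$ ordered pairs of these intersect. This gives the upper bound in~\eqref{size}. It also gives the last claim, because a vertex lying in $\Delta$ tips yields at least $\Delta^2$ intersecting pairs.

Say that two copies \emph{clash} if they have the same tip and different sets of clauses. In this case $e_0\subseteq W$ and $|J|<b-1$. Lemma~\ref{balanced}, applied to $J\cup\{0\}$, gives $|W|\ge\alpha(|J|+1)+1/b$. By~\eqref{pairs}, the expected total number of clashes is $O(n^{\alpha-1/b}\ln^4n)$. So whp there are $o(n^\alpha)$ of them.

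If an $(x,y)$-copy is in no clash, then all copies with the same tip have the same clauses. They are therefore $(x,y)$-copies with the same range, and there are at most $a!$ of them. In particular, this tip belongs to $E_{xy}$. The lower bound in~\eqref{size} follows.
\end{proof}

\subsection{Finding Good Parameters}

\begin{lemma}\label{good}
Let $\beta$ be rational with $1<\beta\le k-1$, and let $c>0$. There are an integer $L$ and first order formulas for $A$ and $\Lambda$ such that whp $F\in\CF_k(n,p)$ has a good tuple.
\end{lemma}

\begin{proof}
Consider a family of $j$-sets that satisfies both conclusions of Lemma~\ref{tips}, and discard the members containing some given vertex. If each remaining member is selected independently with probability $p$, then the probability that at least one is selected lies in $[\gamma,1-\gamma]$. Here $\gamma>0$ is a constant depending only on $a$, $b$ and $c$. Put
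\[
t=\Bigl\lceil\sqrt{3\gamma^{-1}\ln n}\,\Bigr\rceil,\qquad m=jt.
\]

\emph{The set $A$.} In this step we expose only $\overline K$-clauses. Fix a vertex $r\notin Z$. Apply the construction of the previous subsection to the set $\{r\}$, with $\overline K$ in place of $K$, and call the resulting family $E$. By symmetry, whp $E$ satisfies the conclusions of Lemma~\ref{tips}. Condition on such an $E$. For $w\notin Z\cup\{r\}$ let
\[
A_w=\bigcup\,\{U\in E : w\notin U,\ \overline K(U,w)\in F\}.
\]
As $j<k$, the clauses examined here have root $w$. So they were not used to define $E$, and the sets $A_w$ are independent.

By the degree bound in Lemma~\ref{tips}, we can greedily choose $t$ pairwise disjoint members of $E$ avoiding $w$ in at least $(|E|/2)^t/t!$ ways. Therefore
\[
\Pr\bigl[\,|A_w|=m\,\bigr]\ge\frac{(p|E|/2)^t}{t!}\,(1-p)^{|E|}=e^{-O(t\ln t)}=n^{-o(1)}.
\]
Hence whp $|A_w|=m$ for some $w$. Take the first such $w$ and put $A=A_w$. This set is disjoint from $Z$ and is definable from the parameters $r,w,z_1,\dots,z_{k-3}$.

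\emph{The labels.} The $K$-clauses are independent of $A$. Expose those which have no root or have their root in $A$. Whp the families $E_{xy}$, where $x,y\in A$, satisfy the conclusions of Lemma~\ref{tips}. Condition on this. For $v\notin A\cup Z$ define
\[
\Lambda(v)=\bigl\{(x,y)\in A^2 : K(U,v)\in F\mbox{ for some }U\in E_{xy}\mbox{ with }v\notin U\bigr\}.
\]
The clauses examined here have not been exposed yet. Different triples $(v,x,y)$ examine disjoint sets of clauses, because the families $E_{xy}$ are disjoint. So the events $(x,y)\in\Lambda(v)$ are mutually independent, and each has probability in $[\gamma,1-\gamma]$.

For the remaining vertices, take distinct $x_0,\dots,x_{k-3}\in A$ as further parameters. Put $\Lambda(x)=\{(x,x)\}$ for $x\in A$, and $\Lambda(z_i)=\{(x_0,x_i)\}$. These labels are distinct. All the definitions are first order in the tuple $\pi=(r,w,z_1,\dots,z_{k-3},x_0,\dots,x_{k-3})$.

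\emph{Splitting.} For $v\notin A\cup Z$, the label $\Lambda(v)$ takes any given value with probability at most $(1-\gamma)^{m^2}\le n^{-3}$. Summing over all pairs of vertices, we see that whp no two labels coincide.

\emph{Universality.} Let $\delta=1/(2\ln(1/\gamma))$. Fix $T\subseteq B\subseteq A^2$ with $|B|\le\delta\ln n$. Each $v\notin A\cup Z$ satisfies $\Lambda(v)\cap B=T$ with probability at least $\gamma^{|B|}\ge n^{-1/2}$, independently of the others. There are at most $4^{m^2}=n^{O(1)}$ choices of $(B,T)$, and for each of them the probability that no $v$ works is at most $(1-n^{-1/2})^{n/2}$. So whp a suitable $v$ exists for every choice.

Since $m=\Theta(\sqrt{\ln n})$, there is a constant $L$ such that for large $n$ we can partition $A$ into sets $X_1,\dots,X_L$ with $|X_i|\,m\le\delta\ln n$. Let $T\subseteq A^2$ be arbitrary. Taking $B$ to be the diagonal of $A^2$, we find $u_i$ such that $(x,x)\in\Lambda(u_i)$ precisely for $x\in X_i$. Taking $B=X_i\times A$, we find $v_i$ such that $\Lambda(v_i)$ agrees with $T$ on $X_i\times A$. Then $T=T[(u_1,v_1,\dots,u_L,v_L)]$, as required.
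\end{proof}

\subsection{Completing the Proof}

To prove Theorem~\ref{main}, take $\psi$ from Theorem~\ref{ac0}, and take $L$ and the formulas for $A$ and $\Lambda$ from Lemma~\ref{good}. Let $\Phi=\psi^*$ be given by Lemma~\ref{transfer}.

If a $k$-CNF satisfies $\Phi$, then one of its numberings satisfies $\psi$, and Part~1 of Theorem~\ref{ac0} applies. On the other hand, whp the random formula has a good tuple and all its numberings satisfy $\psi$, so it satisfies $\Phi$. Note that the numbering provided by the labels depends on $F$. This causes no difficulty, because Theorem~\ref{ac0} covers all numberings at once.\qed

\section{Sparse Random Formulas}\label{sparse}

Below the exponent $k/2$ even built-in arithmetic is of no use. We consider Boolean circuits with unbounded fan-in that have one input for each possible clause on $n$ vertices. A first order sentence can be evaluated by such circuits of constant depth and polynomial size.

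\begin{theorem}\label{lower}
Let $0<\beta<k/2$. Any sequence of circuits of constant depth and polynomial size that rejects all satisfiable $k$-CNFs whp rejects $F\in\CF_k(n,p)$. In particular, every sound sentence is whp false for $F$.
\end{theorem}

The proof combines two known tools, and we claim no novelty for the method. One is the planting of a solution by parity constraints, as in Schoenebeck~\cite{schoenebeck}. The other is Braverman's theorem~\cite{braverman}: the probability that a circuit of depth $d$ and size $s$ accepts changes by at most $\eta$ if uniformly random input bits are replaced by $t$-wise independent uniform bits, provided that $t\ge(\log(s/\eta))^{Cd^2}$ for an absolute constant $C$. A similar combination appears in~\cite{abw}.

\begin{proof}
Let $\CH$ be the hypergraph of those $k$-sets which carry a clause of $F$. The expected number of $k$-sets carrying two clauses is $O(n^kp^2)=o(1)$.

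Call a non-empty set of edges \emph{even} if it covers every vertex an even number of times. An even set of $i$ edges covers at most $ki/2$ vertices. Put $\delta=(k/2-\beta)/(2k)$. The expected number of even sets in $\CH$ with at most $n^\delta$ edges is at most
\[
\sum_{1\le i\le n^\delta}n^{ki/2}(ki/2)^{ki}(2^kp)^i=\sum_{1\le i\le n^\delta}\bigl(c\,(ki)^k\,n^{\beta-k/2}\bigr)^i=o(1).
\]
So we may condition on a hypergraph $\CH$ with no such even set, and on the event that each edge carries exactly one clause. The $k|\CH|$ signs of the literals are then independent and uniform. As a function of these signs, our circuit still has constant depth and polynomial size.

Here is another way to choose the signs. Pick a uniformly random assignment $\xi$. Independently for each edge $\{v_1,\dots,v_k\}$, choose its signs uniformly subject to $\prod_is_i\xi(v_i)=(-1)^{k-1}$. A falsified clause would have product $(-1)^k$. Hence the resulting formula is satisfied by $\xi$, and the circuit always rejects it.

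Consider the product of a non-empty set of at most $n^\delta$ of these signs. If the set contains some but not all signs of an edge, then the product has mean $0$ even for fixed $\xi$. Otherwise it consists of all signs of a certain set of edges. This set is not even, so the product is, up to sign, a non-constant monomial in the values of $\xi$, and again it has mean $0$. Thus the signs are $\lfloor n^\delta\rfloor$-wise independent and uniform. By Braverman's theorem, for large $n$ the circuit accepts independent uniform signs with probability at most $1/n$.
\end{proof}

Theorems~\ref{main} and~\ref{lower}, together with Atserias's result~\eqref{ats}, give the classification announced in Section~\ref{intro}. This is the only place where~\eqref{ats} is used.

\begin{corollary}
Let $0<\beta<3$ and $\beta\ne3/2$. Some first order sentence refutes $\CF_3(n,n^{\beta-3})$ if and only if $\beta>2$, or $\beta$ is rational and $\beta>3/2$.
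\end{corollary}

\section{Concluding Remarks}\label{open}

For $k=3$, the exponents at which refutation is possible and those at which it is impossible are both dense in $(3/2,2)$. This does not conflict with the fact that adding clauses preserves unsatisfiability. Our sentence also asserts the existence of a good tuple, and extra clauses can destroy that. By Theorems~\ref{ac0} and~\ref{lower}, the irregularity disappears once arithmetic is built in: refutation is then possible for all $\beta>k/2$ and for no $\beta<k/2$.

Lemmas~\ref{transfer} and~\ref{good} have nothing to do with satisfiability, and they hold for all rational $1<\beta\le k-1$. Any property of the random formula that an arithmetic sentence certifies under every numbering can therefore be certified in plain first order logic. For $k\ge4$ we have not examined the irrational exponents between $k/2$ and $k-1$; we expect the analog of~\eqref{ats}.

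At $\beta=k/2$ both of our arguments stop. Necklaces of bounded length are too few to give a certificate, while the first moment bound on short even sets fails.

\begin{conjecture}
For no constant $c>0$ is there a first order sentence that refutes $\CF_k(n,cn^{-k/2})$.
\end{conjecture}

Since Lemma~\ref{good} applies at this exponent, a proof would in effect have to establish a lower bound for uniform constant depth circuits.

\end{document}
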